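\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\sL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spa}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

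\begin{document}

\title[Total variation on the Wigner chaos]{Besov regularity and convergence in total variation on the Wigner chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Wiener chaos of bounded order, convergence in law to a nondegenerate limit implies convergence in total variation. We prove the free counterpart of this theorem, for finite sums of multiple Wigner integrals and arbitrary nondegenerate limits. It follows from a Besov estimate for the densities that depends only on the order and the variance. We also show that these densities and their limits are real analytic outside a closed countable set, and that along a subsequence all derivatives converge outside such a set. The proofs combine a chain rule for resolvents with a dimension-free bound for a Fredholm determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

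The multiple Wigner integrals $I_k(f)$, $f\in L_2(\R_+^k)$, were introduced by Biane and Speicher \cite{BS} as iterated integrals against a free Brownian motion. They are bounded operators in a tracial von Neumann algebra $(\cM,\tau)$, and they are the free counterparts of multiple Wiener--It\^o integrals. We write $\cP_d$ for the space of sums $\sum_{k\le d}I_k(f_k)$, the \emph{Wigner chaos of order at most $d$}. The law of a self-adjoint $F\in\cM$ with respect to $\tau$ is denoted by $\mu_F$.

\subsection{Background}

\subsubsection{Regularity and convergence on a chaos}
In the Gaussian case, Shigekawa \cite{Sh} showed that a nonconstant element of a finite Wiener chaos has a density. Much more is true. Following work of Davydov and Martynova \cite{DM}, Nourdin and Poly \cite{NPo} proved that on a chaos of bounded order, convergence in law to any nondegenerate limit implies convergence in total variation. Bogachev, Kosov and Zelenov \cite{BKZ} explained this by a dimension-free Besov estimate for the densities. For Gaussian limits in a fixed chaos, Herry, Malicet and Poly \cite{HMP} obtained convergence of all derivatives of the densities. This is called superconvergence, after Bercovici and Voiculescu \cite{BV}.

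The Wigner chaos has its own limit theorems, for the semicircle law \cite{KNPS}, the free Poisson law \cite{NPe} and the tetilla law \cite{DN}. The quantitative versions in \cite{BC,Ce,KNPS} use distances that do not control total variation. As for regularity, Shlyakhtenko and Skoufranis \cite{SS} proved that a polynomial in \emph{finitely many} free semicircular variables has an algebraic Cauchy transform. This gives no bound that is uniform in the number of variables. For the whole chaos, Mai \cite{Mai} excluded atoms and conjectured that a density exists. Banna and Mai \cite{BM}, building on \cite{CS,MSW}, proved H\"older continuity of the distribution function of a polynomial, and used it to pass from convergence in law to convergence in Kolmogorov distance.

As far as we know, it has remained open whether the theorems of Nourdin--Poly and Bogachev--Kosov--Zelenov have free analogues. This is the problem that we settle. It is not a question about the size of the densities: the densities $1+\sin(2\pi kx)$ on $[0,1]$ are uniformly bounded and converge weakly, but not in $L_1$. One has to exclude oscillation. The Gaussian proof does so by integrating $\mathbb E\varphi'(F)$ by parts. Free integration by parts produces the divided difference $\varphi^{[1]}(x,y)$ integrated against product measures, and these do not see its diagonal values $\varphi'(x)$.

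\subsubsection{The quantum chain rule}
Chen and Hong \cite{CH} recently obtained nonlinear estimates on quantum Besov spaces by a method in three parts. They describe the Besov norm by differences. They control these differences through a chain rule for commutator derivations, whose first-order case is
\begin{equation}\label{eq:CH}
[L,\varphi(F)]=T^{F,F}_{\varphi^{[1]}}([L,F]),
\end{equation}
with a double operator integral on the right (see also \cite{BirS}). Finally they interpolate between a Lipschitz estimate at low smoothness and a bound at higher smoothness.

Our study of the nonlinear map $F\mapsto\mu_F$ has a similar outline and uses the resolvent case of \eqref{eq:CH}, with the annihilation operators of the Fock space in the role of $L$. The form of \eqref{eq:CH} that we need is proved in Lemma \ref{lem:chain}.

\subsection{Main results}
Let $\sL_d$ be the set of probability measures on $\R$, other than point masses, that are weak limits of laws of self-adjoint elements of $\cP_d$. It contains $\mu_F$ for each nonconstant self-adjoint $F\in\cP_d$. Let $\sigma_\mu$ denote the standard deviation of $\mu$.

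Our first result is a uniform bound in the Besov space $B^\alpha_{1,\infty}(\R)$.

\begin{theorem}\label{thm:besov}
For each $d\ge1$ there are $\alpha\in(0,1)$ and $C>0$ such that every $\mu\in\sL_d$ is compactly supported and has a density $\rho$ with
\begin{equation}\label{eq:besov}
\int_\R|\rho(x+h)-\rho(x)|\,dx\le C\Big(\frac{|h|}{\sigma_\mu}\Big)^{\alpha},\qquad h\in\R.
\end{equation}
\end{theorem}

Interpolation then gives the free Nourdin--Poly theorem, with a rate. Here $W_1$ is the Kantorovich distance.

\begin{theorem}\label{thm:tv}
Let $\beta=\alpha/(1+\alpha)$. For $\mu,\nu\in\sL_d$ with $\sigma_\mu,\sigma_\nu\ge\sigma>0$,
\begin{equation}\label{eq:tv}
\|\mu-\nu\|_{\TV}\le C\big(W_1(\mu,\nu)/\sigma\big)^{\beta},
\end{equation}
where $C$ depends only on $d$. In particular:
\begin{enumerate}
\item[\rm(i)] $\|\mu_F-\mu_{F'}\|_{\TV}\le C(\|F-F'\|_2/\sigma)^\beta$ for self-adjoint $F,F'\in\cP_d$ of variance at least $\sigma^2$.
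\item[\rm(ii)] If self-adjoint $F_k\in\cP_d$ converge in law to a probability measure $\mu$ that is not a point mass, then $\|\mu_{F_k}-\mu\|_{\TV}\to0$.
\end{enumerate}
\end{theorem}

The last result recovers, locally, the behaviour of an algebraic function. It also gives superconvergence for arbitrary limits. Constant sequences are allowed, so part (i) applies to each nonconstant self-adjoint element of the chaos.

\begin{theorem}\label{thm:analytic}
Let $F_k$ and $\mu$ be as in Theorem \ref{thm:tv}{\rm(ii)}, with densities $\rho_k$ and $\rho$. There are a set $\Sigma\subset\R$ of at most $C(d)$ points, and a set $\Gamma\subset\R\setminus\Sigma$ with no accumulation point outside $\Sigma$, such that the following hold.
\begin{enumerate}
\item[\rm(i)] Near each real $\lambda\notin\Sigma$, the Cauchy transform of $\mu$ is given in the upper half-plane by a convergent power series in $(z-\lambda)^{1/q}$, for some integer $q\ge1$. The density $\rho$ is continuous outside $\Sigma$ and real analytic outside $\Sigma\cup\Gamma$.
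\item[\rm(ii)] There is a subsequence along which, on each compact subset of $\R\setminus(\Sigma\cup\Gamma)$, the $\rho_k$ are eventually real analytic and converge uniformly to $\rho$ together with all their derivatives.
\end{enumerate}
\end{theorem}

\begin{remark}
The $d$th power of a semicircular variable shows that $\alpha\le1/d$. Our exponent is far smaller, and we do not determine the best one. We also do not know whether $\Gamma$ can always be taken finite.
\end{remark}

We now describe the proof. Let $R_z=(z-F)^{-1}$ and $g(z)=\tau(R_z)$. By the chain rule, $\cP_{d-1}R_z$ is invariant under the annihilation operators. This expresses $g'(z)$ through $(1-\Phi_z)^{-1}$, where $\Phi_z$ is a transfer operator. It corresponds to the stability operator of the Dyson equation \cite{AEK,HRS}, but the flatness hypothesis used in \cite{AEK} is not available here.

The main new step is in Section \ref{s5}. A fixed power of $\Phi_z$ has summable eigenvalues, with a bound independent of $z$, of $F$ and of the number of variables. Its Fredholm determinant therefore has bounded argument, and so it can be small only on a small set. This excludes oscillation wherever the low-order components of $R_z$ are of moderate size. Sections \ref{s3} and \ref{s4} confine the remaining points to a bounded number of short intervals. The existence of densities is obtained there along the way. Theorems \ref{thm:besov} and \ref{thm:tv} are proved in Section \ref{s6}, and Theorem \ref{thm:analytic} in Section \ref{s7}.

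\medskip
\noindent{\bf Notations.}
Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$ and may change at each occurrence. The symbol $O(a)$ stands for a quantity of norm at most $Ca$. We write $\|\cdot\|$ for operator norms and $\|\cdot\|_{\HS}$ for Hilbert--Schmidt norms. On $L_2(\cM)$ we use $\langle x,y\rangle=\tau(y^*x)$, and for a family we put $\|(x_j)_j\|_2^2=\sum_j\|x_j\|_2^2$. The open upper half-plane is $\C^+$.

\section{Preliminaries}\label{s2}

The facts about the Wigner chaos recalled here can be found in \cite{BS}.

\subsection{The Fock space}
Let $E=L_2(\R_+)$, with a real orthonormal basis $(e_j)$, and let $\cF=\bigoplus_{k\ge0}E^{\otimes k}$. The tensors $e_w=e_{j_1}\otimes\dots\otimes e_{j_k}$, indexed by words $w=j_1\cdots j_k$, form an orthonormal basis, with $e_\emptyset=1$. Let $\Pi_k$ be the projection onto $E^{\otimes k}$. We put $\Pi_{\le k}=\sum_{i\le k}\Pi_i$ and $[x]_k=\Pi_kx$. Define
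\[
\ell_je_w=e_{jw},\qquad L_j=\ell_j^*,\qquad S_j=\ell_j+L_j .
\]
Then $L_i\ell_j=\delta_{ij}$ and $\sum_j\ell_jL_j=1-\Pi_0$.

The $S_j$ generate $\cM$, and $\tau(x)=\langle x1,1\rangle$. The map $x\mapsto x1$ identifies $L_2(\cM)$ with $\cF$ and $I_k(f)$ with $f$. The adjoint of $e_w$ is obtained by reversing $w$.

For $a\in E^{\otimes k}$ and $b\in E^{\otimes l}$, the product $ab$ is the sum of the contractions $a\frown_sb\in E^{\otimes(k+l-2s)}$, $0\le s\le\min(k,l)$. Here $a\frown_0b=a\otimes b$ and $\|a\frown_sb\|_2\le\|a\|_2\|b\|_2$. Thus left multiplication by $a$ is a sum of $k+1$ operators of norm at most $\|a\|_2$, each shifting the degree by a fixed amount of modulus at most $k$. It follows that, for $Q\in\cP_k$ and a bounded Lipschitz function $\chi$,
\begin{align}
\|Q\|&\le(k+1)^{3/2}\|Q\|_2,\label{eq:haag}\\
\Big\|\Big[\sum_l\chi(l)\Pi_l,\,Q\Big]\Big\|&\le k(k+1)^{3/2}\|\chi\|_{\mathrm{Lip}}\|Q\|_2.\label{eq:comm}
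\end{align}

By \eqref{eq:haag}, a self-adjoint element of $\cP_d$ is a norm limit of self-adjoint polynomials of degree at most $d$ in finitely many $S_j$. \emph{From now until the end of Section \ref{s5} we take $E=\C^n$}, so that $\cP_k$ is the space of polynomials of degree at most $k$ in $S_1,\dots,S_n$. No constant will depend on $n$. We fix a \emph{normalized} $F\in\cP_d$, which means that $F=F^*$, $\tau(F)=0$ and $\|F\|_2=1$.

\subsection{Free difference quotients}
The derivation $\partial_j$ is determined by $\partial_jS_i=\delta_{ij}1\otimes1$ and $\partial_j(PQ)=\partial_jP\,(1\otimes Q)+(P\otimes1)\,\partial_jQ$. In the basis $(e_w)$,
\[
\partial_jQ=\sum_uQ^{ju}\otimes e_u,\qquad Q^{ju}=\sum_w\langle Q,e_{wju}\rangle e_w .
\]
Hence $(\tau\otimes\mathrm{id})\partial_j=L_j$, and
\begin{equation}\label{eq:grad}
\sum_{j,u}\|Q^{ju}\|_2^2\le d\|Q\|_2^2,\qquad Q\in\cP_d .
\end{equation}
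For a linear functional $\omega$, put $\nabla_j^\omega Q=\sum_u\omega(Q^{ju})e_u$ and $\nabla^\omega Q=(\nabla^\omega_jQ)_j$. If $|\omega(P)|\le b\|P\|_2$ on $\cP_d$, then \eqref{eq:grad} gives
\begin{equation}\label{eq:slice}
\|\nabla^\omega Q\|_2\le Cb\|Q\|_2,\qquad Q\in\cP_d .
\end{equation}

\subsection{Near-critical values}
We use the following case of Yomdin's quantitative Sard theorem \cite{Y,YC}.

\begin{lemma}\label{lem:sard}
Let $\Psi$ be a real polynomial of degree at most $3$ on $\R^N$, and let $r,\gamma>0$. The set $\{\Psi(x):|x|\le r,\ |\nabla\Psi(x)|\le\gamma\}$ can be covered by $C(N)$ intervals of length $r\gamma$.
\end{lemma}

\section{Lower bounds for polynomials}\label{s3}

For a unit vector $v\in\cF$ and a subspace $\cN\subset\cP_d$ containing $1$, set
\[
\kappa(\cN)=\min\{\|Qv\|_2:Q\in\cN,\ \|Q\|_2=1\},\qquad \kappa_k(v)=\kappa(\cP_k).
\]
This section proves two estimates. The exponent in the first is that of \cite{BM}; we need it with a constant independent of $n$ and $F$.

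\begin{prop}\label{prop:ball}
For every interval $I$ we have $\mu_F(I)\le C|I|^{1/(2^d-1)}$.
\end{prop}

The second will show that the polynomials which almost annihilate $v$ are almost left multiples of a single one.

\begin{prop}\label{prop:rem}
There is $c_1=c_1(d)$ with the following property. Let $1\le m\le d$ and $0<\kappa\le\min(\kappa_{m-1}(v),\frac12)$. Let $A\in\cP_m$ be such that $a=[A]_m$ is a unit vector and $\|Av\|_2\le\kappa^{c_1}$. Then $\|Qv\|_2\ge\kappa^{c_1}\|Q\|_2$ for every $Q\in\cP_d$ orthogonal to $\cF\otimes a$.
\end{prop}

Both rest on a trace identity, which is used again in Section \ref{s5}. For $x=\sum_je_j\otimes x_j\in E\otimes\cF$, put $\ell x=\sum_j\ell_jx_j$ and $\ell'x=\sum_jL_jx_j$. The map $\ell$ is an isometry.

\begin{lemma}\label{lem:trace}
Let $V\subset\cF$ be finite-dimensional, with orthogonal projection $p$, and let $s\ge1$. Let $W\subset E\otimes V$ be a subspace with $\dim W=\dim V-1$ and $(\ell+s\ell')W\subset V$. Put $W'=(E\otimes V)\ominus W$. Then
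\[
\|p\ell|_{W'}\|_{\HS}^2+\|p^\perp\ell'|_{W'}\|_{\HS}^2
=1-\|p1\|_2^2+(s^2-1)\|p^\perp\ell'|_W\|_{\HS}^2 .
\]
\end{lemma}

\begin{proof}
On the whole of $E\otimes V$,
\begin{align*}
\|p\ell\|_{\HS}^2+\|p^\perp\ell'\|_{\HS}^2
&=\sum_j\big(\|pL_jp\|_{\HS}^2+\|p^\perp L_jp\|_{\HS}^2\big)\\
&=\sum_j\|L_jp\|_{\HS}^2=\dim V-\|p1\|_2^2 .
\end{align*}
For $x\in W$ we have $p^\perp\ell x=-sp^\perp\ell'x$, so $\|x\|_2^2=\|p\ell x\|_2^2+s^2\|p^\perp\ell'x\|_2^2$. Sum this over an orthonormal basis of $W$ and subtract.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\cN\subset\cP_d$ contain $1$ and be invariant under all $L_j$, and suppose that $\kappa(\cN)\ge\kappa>0$. Put $\cN'=\{Q\perp\cN:L_jQ\in\cN\text{ for all }j\}$.
\begin{enumerate}
\item[\rm(i)] Every unit vector $Q\in\cN'$ satisfies $\dist(Qv,\cN v)\ge\frac\kappa2|\langle v,1\rangle|^2$.
\item[\rm(ii)] Every two-dimensional subspace of $\cN'$ contains a unit vector $Q$ with $\dist(Qv,\cN v)\ge\kappa/4$.
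\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=\cN v$. For $Q\in\cN\oplus\cN'$ with $\tau(Q)=0$, put $x(Q)=\sum_je_j\otimes(L_jQ)v\in E\otimes V$. Then $\|x(Q)\|_2\ge\kappa\|Q\|_2$, and
\[
(\ell+\ell')x(Q)=\sum_jS_j(L_jQ)v=\Big(Q+\sum_jL_j^2Q\Big)v\in Qv+V .
\]
So Lemma \ref{lem:trace} applies with $s=1$ and $W=x(\cN\ominus\C1)$. On $W'$ we have $p^\perp(\ell+\ell')=\ell+B$, where $B=p^\perp\ell'-p\ell$ satisfies $\|B\|_{\HS}^2\le1-|\langle v,1\rangle|^2$.

For $Q\in\cN'$, let $x'(Q)$ be the projection of $x(Q)$ onto $W'$. Since $Q\perp\cN$,
\[
\|x'(Q)\|_2\ge\kappa\|Q\|_2,\qquad p^\perp(Qv)=(\ell+B)x'(Q).
\]
Part (i) follows from $\|B\|\le1-\frac12|\langle v,1\rangle|^2$. Any two-dimensional subspace of $W'$ contains a unit vector $x$ with $\|Bx\|_2\le2^{-1/2}$. As $1-2^{-1/2}>\frac14$, this gives (ii).
\end{proof}

We combine the lemma with an elementary remark. Suppose that $0<\kappa'\le1$ and that $\dist(Q'v,\cN v)\ge\kappa'\|Q'\|_2$ for all $Q'$ in a subspace $\cN''\subset\cP_d$. Then
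\begin{equation}\label{eq:ext}
\kappa(\cN+\cN'')\ge c\,\kappa'\kappa(\cN).
\end{equation}
Indeed, if $Q\in\cN$, $Q'\in\cN''$ and $r=\|(Q+Q')v\|_2$, then $\|Q'\|_2\le r/\kappa'$ and $\kappa(\cN)\|Q\|_2\le r+C\|Q'\|_2$.

\begin{proof}[Proof of Proposition \ref{prop:ball}]
Assume that $t=\mu_F(I)>0$ and take $v=t^{-1/2}1_I(F)$, so that $|\langle v,1\rangle|^2=t$. Lemma \ref{lem:two}(i) and \eqref{eq:ext} give $\kappa_{k+1}(v)\ge ct\,\kappa_k(v)^2$ for $k<d$. Since $\kappa_0(v)=1$, we get $\kappa_d(v)\ge ct^{2^d-1}$. For $\lambda\in I$ we have $\|F-\lambda\|_2\ge1$ and $\|(F-\lambda)v\|_2\le|I|$, so $\kappa_d(v)\le|I|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rem}]
Let $\cN_k=\cP_k\cap(\cF\otimes a)^\perp$ for $k\ge m-1$. These spaces are invariant under the $L_j$, and $\cN_{m-1}=\cP_{m-1}$. Suppose that $k<d$, $\kappa(\cN_k)\ge\theta_k$ and $\|Av\|_2\le\theta_k/8$.

Let $b\in\cN_{k+1}\ominus\cN_k$ be a unit vector. Then $a$ and $b$ are orthonormal and lie in $\cN_k'$. Moreover $\dist(av,\cN_kv)\le\|Av\|_2$. By Lemma \ref{lem:two}(ii), $\dist(bv,\cN_kv)\ge\theta_k/8$. Now \eqref{eq:ext} gives $\kappa(\cN_{k+1})\ge\theta_{k+1}:=c\theta_k^2$, with $c\le1$.

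Start from $\theta_{m-1}=\kappa$, and choose $c_1$ so that $\kappa^{c_1}\le\theta_d/8$ for all $\kappa\le\frac12$.
\end{proof}

\section{Quantum chain rule and critical values}\label{s4}

For nonreal $z$, set $R_z=(z-F)^{-1}$, $g(z)=\tau(R_z)$ and
\[
\Lambda(z)=\max_{M\ge1}M^{-4}\|\Pi_{\le M}R_z\|_2 ,
\]
where $M$ runs over the integers. Note that $|g(z)|\le\Lambda(z)=\Lambda(\bar z)\le\|R_z\|$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:large}
For each $t\ge1$ there is a union $J_t$ of at most $C$ closed intervals, each of length at most $Ct^{-c}$, such that $\Lambda(z)\le t$ whenever $\Re z\notin J_t$. Consequently
\begin{equation}\label{eq:ui}
\mu_F(B)\le C|B|^c\qquad\text{for every Borel set }B\subset\R .
\end{equation}
\end{theorem}

\subsection{The chain rule}
The next lemma is \eqref{eq:CH} for $\varphi(x)=(z-x)^{-1}$, with $F$ acting by right multiplication. In this case $\varphi^{[1]}(x,y)=\varphi(x)\varphi(y)$.

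\begin{lemma}\label{lem:chain}
For $\xi\in\cF$ define
\[
K_j(z)\xi=\sum_u\tau(F^{ju}\xi R_z)e_u\in\cP_{d-1},\qquad T_j(z)=L_j+K_j(z).
\]
Then
\begin{equation}\label{eq:chain}
L_j(\xi R_z)=(T_j(z)\xi)R_z .
\end{equation}
\end{lemma}

\begin{proof}
The Leibniz rule gives $L_j(xF)=(L_jx)F+\sum_u\tau(xF^{ju})e_u$ for polynomials $x$, and by continuity for all $x\in\cF$. With $x=\xi R_z$ this reads $L_j\xi=L_j(\xi R_z)(z-F)-K_j(z)\xi$. Multiply on the right by $R_z$.
\end{proof}

\begin{definition}
A real number $\lambda$ is \emph{$\eps$-critical} if there is a unit vector $v\in\cF$ such that, with $\omega_Q(P)=\langle PQv,v\rangle$,
\[
\|(F-\lambda)v\|_2\le\eps,\qquad\|(\nabla^{\omega_Q}F)v\|_2\le\eps\|Q\|_2\quad(Q\in\cP_d).
\]
\end{definition}

\begin{lemma}\label{lem:crit}
If $z\in\C^+$ and $\Lambda(z)\ge t\ge d^4$, then $\Re z$ is $Ct^{-1/4}$-critical.
\end{lemma}

\begin{proof}
Write $z=\lambda+iy$, $R=R_z$ and $K\xi=(K_j(z)\xi)_j$. Let $M_1$ attain the maximum defining $\Lambda(z)$, and put $M_0=\max(M_1,\lfloor t^{1/4}\rfloor)$. Then $\|\Pi_{\le M_0}R\|_2\ge M_0^4$. Choose $M$ maximizing $M^{-4}\|\Pi_{\le M}R\|_2$ among $M\ge M_0$. Thus $M\ge d$ and
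\begin{equation}\label{eq:doubling}
\|\Pi_{\le M}R\|_2\ge M^4,\qquad\|\Pi_{\le5M}R\|_2\le5^4\|\Pi_{\le M}R\|_2 .
\end{equation}
In particular $y\le\|R\|_2^{-1}\le M^{-4}$. We show that $\lambda$ is $C/M$-critical. Let $Q\in\cP_d$ with $\|Q\|_2=1$.

\textbf{Case 1: $y\|R\|_2^2\ge M$.} Take $v=R/\|R\|_2$. Then $\|(F-\lambda)v\|_2\le2M^{-4}$. For $\xi=QR^*$ we have $K\xi=\|R\|_2^2\,\nabla^{\omega_Q}F$. By \eqref{eq:chain},
\[
\|R\|_2^3\,\|(\nabla^{\omega_Q}F)v\|_2=\|(K\xi)R\|_2\le2\|\xi\|_2/y\le C\|R\|_2/y ,
\]
which is the required bound.

\textbf{Case 2: $y\|R\|_2^2<M$.} We truncate $R$, as in the proof of Schnol's theorem. Let $\chi$ be equal to $1$ on $[0,M]$, equal to $0$ on $[2M,\infty)$ and affine in between. Put
\[
X=\sum_l\chi(l)\Pi_l,\qquad b=\|XR\|_2\ge M^4,\qquad v=XR/b .
\]
For $P\in\cP_d$, the operators $XP$ and $PX$ vanish in degrees above $3M$. Hence \eqref{eq:comm} and \eqref{eq:doubling} give
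\begin{equation}\label{eq:trunc}
X(PR)=bPv+O(b\|P\|_2/M).
\end{equation}
Taking $P=F$ and using $FR=zR-1$, we get $\|(F-\lambda)v\|_2\le C/M$.

Next, $\|R-R^*\|_1=2y\|R\|_2^2<2M$. By \eqref{eq:haag} and duality,
\[
\|\Pi_{\le3M}(R-R^*)\|_2\le CM^{5/2}\le Cb/M .
\]
So \eqref{eq:trunc} remains true with $R^*$ in place of $R$ on the left. Let $\xi=X(Qv)\in\cP_{2M}$, so that $\|\xi\|_2\le C$. For $P\in\cP_d$,
\[
\tau(P\xi R)=\langle Qv,X(P^*R^*)\rangle=b\,\omega_Q(P)+O(b\|P\|_2/M).
\]
By \eqref{eq:slice}, $K\xi=b\nabla^{\omega_Q}F+O(b/M)$. Applying \eqref{eq:trunc} to each $K_j\xi$ yields
\[
X\big((K\xi)R\big)=b^2(\nabla^{\omega_Q}F)v+O(b^2/M).
\]
By \eqref{eq:chain}, the left side is the family $XL_j(\xi R)-X((L_j\xi)R)$. It involves only $\Pi_{\le5M}R$, so its norm is at most $CM^{3/2}b$ by \eqref{eq:haag} and \eqref{eq:doubling}. Dividing by $b^2$ finishes the proof.
\end{proof}

\subsection{The set of critical values}
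Lemma \ref{lem:sard} depends on the dimension. We therefore factor $F-\lambda$ at a near-critical value, and show that the factors lie close to a space of bounded dimension. The division step is modelled on Cohn's weak algorithm \cite{Co}.

\begin{lemma}\label{lem:cover}
For $0<\eps\le1$, the $\eps$-critical numbers are covered by at most $C$ intervals of length $C\eps^c$.
\end{lemma}

\begin{proof}
These numbers satisfy $|\lambda|\le\|F\|+1\le C$, so we may assume that $\eps$ is small. Let $N=N(d)$ be a large integer, and put $\eps_i=\eps^{N^{-i}}$ for $0\le i\le2d+1$. We assume that $\eps_{2d+1}<1/(2d)$.

Let $\lambda$ be $\eps$-critical, with vector $v$. One of the $2d+1$ intervals $(\eps_{i-1},\eps_i]$ contains none of the $2d$ numbers $\|[F]_k\|_2$ and $\kappa_k(v)$, $1\le k\le d$. Put $\kappa=\eps_i$ and $\delta=\eps_{i-1}=\kappa^N\ge\eps$. We write $x\preceq x'$ if $x\le\kappa^{-C}x'$ with $C$ \emph{independent of $N$}.

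Let $e$ be the largest index with $\|[F]_e\|_2>\kappa$. It exists because $\|F\|_2=1$. The polynomial $\tilde F=\Pi_{\le e}F$ satisfies $\|F-\tilde F\|_2\le d\delta$ and $\|\tilde F-\lambda\|_2>\kappa$. Therefore $\kappa_e(v)\le C\delta/\kappa\le\kappa$, and so $\kappa_e(v)\le\delta$. Let $m\in\{1,\dots,e\}$ be the least index with $\kappa_m(v)\le\delta$. Then $\kappa_{m-1}(v)>\kappa$.

We call $(i,m)$ the \emph{type} of $\lambda$. It determines $\kappa$, $\delta$, $e$ and $k:=e-m$. It suffices to treat one type.

\textbf{Step 1. Factorization.} Take $A'\in\cP_m$ with $\|A'\|_2=1$ and $\|A'v\|_2\le\delta$. Since
\[
\kappa\|A'-[A']_m\|_2\le\delta+C\|[A']_m\|_2 ,
\]
we have $\|[A']_m\|_2\ge c\kappa$. A multiple $A$ of $A'$ therefore satisfies $\|[A]_m\|_2=1$, $\|A\|_2\preceq1$ and $\|Av\|_2\preceq\delta$.

Divide $\tilde F-\lambda$ by $A$ as follows. For $l=e,e-1,\dots,m$ in turn, let $b\otimes[A]_m$ be the projection of the current remainder onto $E^{\otimes(l-m)}\otimes[A]_m$, and subtract $bA$. We obtain $\tilde F-\lambda=BA+Q$ with $B\in\cP_k$, $\|B\|_2\preceq1$ and $Q\perp\cF\otimes[A]_m$. Clearly $\|Qv\|_2\preceq\delta$. For large $N$, Proposition \ref{prop:rem} applies and gives $\|Q\|_2\preceq\delta$. Hence
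\begin{equation}\label{eq:factor}
\|F-\lambda-BA\|_2\preceq\delta .
\end{equation}

\textbf{Step 2. The left factor.} Put $\omega=\omega_{B^*}$ and $\omega'(P)=\omega(BP)$. The Leibniz rule gives
\[
\nabla^\omega(BA)=(\nabla^\omega B)A+\nabla^{\omega'}A .
\]
By criticality, \eqref{eq:slice} and \eqref{eq:factor}, it follows that $\|(\nabla^{\omega'}A)v\|_2\preceq\delta$. Each $\nabla_j^{\omega'}A$ lies in $\cP_{m-1}$, so $\|\nabla^{\omega'}A\|_2\preceq\delta$. Its component of degree $m-1$ is $\omega'(1)L_j[A]_m$, and $\omega'(1)=\|B^*v\|_2^2$. Thus
\begin{equation}\label{eq:left}
\|B^*v\|_2\preceq\delta^{1/2}.
\end{equation}

\textbf{Step 3. Reduction of the dimension.} Fix one number of the given type, and let $a=[A]_m$ and $b=[B]_k$ be the top components of its factors. By \eqref{eq:factor}, $\|b\|_2\ge\kappa/2$. For any other number of this type,
\[
\|[B]_k\otimes[A]_m-b\otimes a\|_2\preceq\delta .
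\]
After multiplying $A$ and $B$ by reciprocal unimodular constants, we may assume that $\|[A]_m-a\|_2\preceq\delta$ and $\|[B]_k-b\|_2\preceq\delta$.

We construct spaces $Z_r\subset\cP_d$, $0\le r\le e$, of dimension at most $C$ and common to all numbers of the type, such that $[A]_{m-l}$ and $[B]_{k-l}$ are at distance $\preceq\delta$ from $Z_r$ for $0\le l\le r$. Components and tensor powers of negative degree are zero. Take $Z_0=\spa(a,b)$. Given $Z_{r-1}$, define
\[
U:E^{\otimes(m-r)}\oplus E^{\otimes(k-r)}\to E^{\otimes(e-r)},\qquad U(x,x')=\frac{b}{\|b\|_2}\otimes x+x'\otimes a ,
\]
and let $\zeta=(\|b\|_2[A]_{m-r},[B]_{k-r})$. Compare the components of degree $e-r$ in \eqref{eq:factor}. This shows that $U\zeta$ is at distance $\preceq\delta$ from
\[
Y_r=\Pi_{e-r}\spa(1,F,Z_{r-1}Z_{r-1}).
\]

The restrictions $U_1,U_2$ of $U$ to the two summands are isometries. If both summands are nonzero, the matrix of $U_2^*U_1$ has entries
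\[
\|b\|_2^{-1}\sum_{|u|=r}\langle b,e_{wu}\rangle\overline{\langle a,e_{uw'}\rangle},
\]
so $\|U_2^*U_1\|_{\HS}\le1$. In all cases, at most one eigenvalue of $U^*U$ is below $1-2^{-1/2}$. Hence there is a space $Z'$ of dimension at most one such that $U|_{Z'^\perp}$ has a left inverse $U^\dagger$ of norm at most $2$.

It follows that $\zeta$ is at distance $\preceq\delta$ from $Z'+U^\dagger(Y_r+UZ')$. Adding the two coordinate projections of this space to $Z_{r-1}$ gives $Z_r$. With $Z=Z_e$, both $A$ and $B$ are at distance $\preceq\delta$ from their projections $A^\circ,B^\circ$ onto $Z$.

\textbf{Step 4. Conclusion.} Let $Y=\spa(1,F,ZZ)\subset\cP_{2d}$. On the space $Z\times Z\times(Y\ominus\C1)$, of real dimension at most $C$, consider the cubic polynomial
\[
\Psi(P,Q,h)=\Re\langle F-QP,1+h\rangle .
\]
On $Y$ the functional $P\mapsto\langle Pv,v\rangle$ has the form $\langle P,1+h\rangle$, with $h\in Y\ominus\C1$ and $\|h\|_2\le C$. The point $(A^\circ,B^\circ,h)$ has norm $\preceq1$, and $|\Psi-\lambda|\preceq\delta$ there. The derivative of $\Psi$ at this point, in the direction $(\dot P,\dot Q,\dot h)$, is
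\[
\Re\big(\langle F-\lambda-B^\circ A^\circ,\dot h\rangle-\langle\dot QA^\circ v,v\rangle-\langle\dot Pv,(B^\circ)^*v\rangle\big).
\]
By \eqref{eq:factor} and \eqref{eq:left}, the gradient has norm $\preceq\delta^{1/2}$. Lemma \ref{lem:sard} now covers the numbers of the given type by $C$ intervals of length $\kappa^{N/2-C}$. For large $N$ this is at most $\kappa\le\eps^{N^{-2d-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
For large $t$, combine Lemmas \ref{lem:crit} and \ref{lem:cover}. For bounded $t$, take $J_t=[-\|F\|-1,\|F\|+1]$. Since $|g|\le\Lambda$, Stieltjes inversion shows that $\mu_F\le t\,dx$ outside $J_t$. By Proposition \ref{prop:ball}, $\mu_F(B)\le t|B|+Ct^{-c}$. Optimizing in $t$ gives \eqref{eq:ui}.
\end{proof}

\section{The transfer operator}\label{s5}

From now on $T_j(z)$ and $K_j(z)$ are restricted to $\cP_{d-1}$. Let $\cX$ be the space of sesquilinear forms on $\cP_{d-1}$, linear in the first variable. For $z\in\C^+$ define $\Phi_z:\cX\to\cX$ and $D(z)$ by
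\[
(\Phi_zX)(P,Q)=\sum_jX\big(T_j(z)P,T_j(\bar z)Q\big),\qquad D(z)=\det(1-\Phi_z^{32d}).
\]
Both depend holomorphically on $z$.

\begin{theorem}\label{thm:det}
The function $D$ has no zeros in $\C^+$, and
\begin{equation}\label{eq:gprime}
|g'(z)|\le C\,\frac{\Lambda(z)^2}{|D(z)|}.
\end{equation}
Moreover, there is a positive harmonic function $u$ on $\C^+$ with $u(i)\le C$ and $|D|^{-c}\le u$.
\end{theorem}

The proof uses three lemmas and the following notion.

\begin{definition}
A family $(T_j)$ of operators on a finite-dimensional Hilbert space is \emph{$b$-admissible} if $T_j=N_j+K_j$, where
\[
\sum_jN_j^*N_j\le b^2,\qquad\sum_j\|K_j\|_{\HS}^2\le b^2,
\]
and every product of $d$ of the operators $N_j$ vanishes.
\end{definition}

\begin{lemma}\label{lem:fred}
Let $(T_j)$ and $(T_j')$ be $b$-admissible on $V$ and $V'$. Define $\Phi(X)=\sum_jT_j'^*XT_j$ on the space of operators $V\to V'$, with the operator norm, and let $A=\Phi^{32d}$. With constants depending only on $d$ and $b$:
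\begin{enumerate}
\item[\rm(i)] for each $k\ge1$, $A$ is within $Ck^{-4}$ of an operator of rank at most $k$;
\item[\rm(ii)] the eigenvalues $\lambda_l$ of $A$, counted with multiplicity, satisfy $\sum_l|\lambda_l|\le C$;
\item[\rm(iii)] if $\det(1-A)\ne0$, then $\|(1-\Phi)^{-1}\|\le C/|\det(1-A)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $\|\Phi\|\le C$. For a word $w$, write $T_w$ for the corresponding product, and likewise for the other families. Put
\[
\sigma=\sum_{|u|<d}\sum_jN_u'K_j'K_j'^*N_u'^* ,
\]
so that $\operatorname{Tr}\sigma\le C$. If $|w|=d$, then $T_w'=\sum_{w=ujw'}N_u'K_j'T_{w'}'$. For unit vectors $x,x'$, the Cauchy--Schwarz inequality gives
\begin{align*}
|\langle\Phi^d(Y)x,x'\rangle|^2&\le C\sum_{|w|=d}\|Y^*T_w'x'\|^2\\
&\le C\sum_{|u|<d}\sum_j\|Y^*N_u'K_j'\|_{\HS}^2 .
\end{align*}
That is,
\begin{equation}\label{eq:sigma}
\|\Phi^d(Y)\|\le C\|\sigma^{1/2}Y\|_{\HS}.
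\end{equation}

Write $\Phi=\Phi_N+\Phi_K$, where $\Phi_N(X)=\sum_jT_j'^*XN_j$. Then $\Phi_N^d=0$, so
\begin{equation}\label{eq:expand}
\Phi^m=\sum_{s=0}^{d-1}\Phi^{m-1-s}\Phi_K\Phi_N^s\qquad(m\ge d).
\end{equation}
The column $K=(K_j)_j$ and the operator $\sigma^{1/2}$ have bounded Hilbert--Schmidt norms. Hence there are projections $p$ on $V$ and $q$ on $V'$, of rank at most $k$, with
\[
\|K(1-p)\|+\|\sigma^{1/2}(1-q)\|\le Ck^{-1/2}.
\]
Let $\|X\|\le1$ and $Y=\Phi_K(X)$. Then $\|Y\|_{\HS}\le C$ and $\|Y(1-p)\|\le Ck^{-1/2}$. Applying \eqref{eq:sigma} to $(1-q)Yp$, we obtain $\|\Phi^d(Y-qYp)\|\le Ck^{-1/2}$.

Thus $\Phi^d\Phi_K$ is within $Ck^{-1/2}$ of an operator of rank at most $k^2$. By \eqref{eq:expand}, $\Phi^{2d}$ is within $Ck^{-1/2}$ of an operator of rank at most $dk^2$. Its sixteenth power is therefore within $Ck^{-8}$ of an operator of rank at most $16dk^2$. This proves (i).

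(ii) and (iii). We use a standard factorization through a Hilbert space (see \cite{Pi}). By (i), $A$ is a finite sum of operators $A_i$, $i\ge0$, of rank at most $2^{i+1}$ and norm at most $C2^{-4i}$. Expanding each $A_i$ in an Auerbach basis of its range gives
\[
A=\sum_lt_l^2f_l(\cdot)X_l,\qquad\|f_l\|=\|X_l\|=1,\quad t_l\ge0,\quad\sum_lt_l\le C .
\]
So $A=U_1U_2$, where $U_2X=(t_lf_l(X))_l\in\ell_2$ and $U_1(a_l)_l=\sum_la_lt_lX_l$. Both factors have norm at most $C$. The matrix $B=U_2U_1$ has entries of modulus at most $t_lt_{l'}$, so its trace norm is at most $C$.

The operators $A$ and $B$ have the same nonzero eigenvalues, and Weyl's inequality gives (ii). The quantity $|\det(1-B)|\,\|(1-B)^{-1}\|$ is the product of all singular values of $1-B$ except the smallest. It is therefore at most $\prod_l(1+s_l(B))\le C$. Finally,
\[
(1-\Phi)^{-1}=(1+\Phi+\dots+\Phi^{32d-1})\big(1+U_1(1-B)^{-1}U_2\big).\qedhere
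\]
\end{proof}

We apply this lemma with two different norms on $\cP_{d-1}$. The eigenvalues of $\Phi_z$ do not depend on the choice.

\begin{lemma}\label{lem:flat}
For the norm $\|\cdot\|_2$ we have $\sum_j\|K_j(z)\|_{\HS}^2\le C\Lambda(z)^2$, and $(T_j(z))$ is $C(1+\Lambda(z))$-admissible.
\end{lemma}

\begin{proof}
The functional $P\mapsto\tau(F^{ju}PR_z)$ on $\cP_{d-1}$ has norm at most $C\Lambda(z)\|F^{ju}\|_2$. Sum the squares using \eqref{eq:grad}, and take $N_j=L_j$.
\end{proof}

The second norm is adapted to $z$. It gives a bound that stays uniform even where $\Lambda(z)$ is large.

\begin{lemma}\label{lem:weighted}
For nonreal $z$, put $\iota P=\sum_k2^{-k}\Pi_k(PR_z)$ and $|P|_z=\|\iota P\|_2$. For the norm $|\cdot|_z$, the family $(T_j(z))$ is $C$-admissible.
\end{lemma}

\begin{proof}
The map $\iota$ is injective. By \eqref{eq:chain} and the definition of $S_j$,
\[
\iota T_j(z)P=2L_j\iota P,\qquad\iota(S_jP)=\tfrac12(\ell_j+4L_j)\iota P .
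\]
Let $V_k=\iota\cP_k$ and $V_{-1}=0$. Let $p_k$ be the projection onto $V_k$, and $q_k=p_k-p_{k-1}$. The first identity shows that $V_{d-1}$ is invariant under the $L_j$, and that it suffices to treat the family $L_j|_{V_{d-1}}$.

Put $b_k=\sum_j\|q_kL_jp_k\|_{\HS}^2$ for $0\le k<d$. We have $n\dim V_{k-1}=\dim V_k-1$. By the second identity, Lemma \ref{lem:trace} applies with $V=V_k$, $W=E\otimes V_{k-1}$ and $s=4$. The first term on its left side is $b_k$. Hence
\[
b_k\le1+15\sum_j\|p_k^\perp L_jp_{k-1}\|_{\HS}^2\le1+15\sum_{k<l<d}b_l ,
\]
where the last step uses the invariance of $V_{d-1}$. Downward induction gives $b_k\le16^{d-1-k}$.

On $V_{d-1}$ write
\[
L_j=\sum_{k<d}q_kL_j(1-p_k)+\sum_{k<d}q_kL_jp_k .
\]
The first sum maps $V_l$ into $V_{l-1}$ for each $l$. The second sums have total squared Hilbert--Schmidt norm $\sum_kb_k\le C$. Since $\sum_jL_j^*L_j\le1$, the column formed by the first sums also has norm at most $C$.
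\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
By \eqref{eq:chain}, for every $P\in\cP_{d-1}$ and nonreal $z$,
\[
\sum_{|w|=k}\|(T_w(z)P)R_z\|_2^2=\sum_{l\ge k}\|\Pi_l(PR_z)\|_2^2\longrightarrow0 .
\]
As $\cX$ is finite-dimensional, $\Phi_z^k\to0$. So the eigenvalues $\lambda_l(z)$ of $\Phi_z^{32d}$ lie in the open unit disc, and $D(z)\ne0$.

Equip the two arguments of a form with the norms $|\cdot|_z$ and $|\cdot|_{\bar z}$. By Lemmas \ref{lem:fred} and \ref{lem:weighted},
\begin{equation}\label{eq:uniform}
\sum_l|\lambda_l(z)|\le C,\qquad\|(1-\Phi_z)^{-1}\|\le C/|D(z)| .
\end{equation}
Consider the forms
\[
H(P,Q)=\langle PR_z,QR_{\bar z}\rangle,\qquad H_0(P,Q)=\tau(PR_z)\overline{\tau(QR_{\bar z})}.
\]
The identity $1=\Pi_0+\sum_j\ell_jL_j$ and \eqref{eq:chain} give $H=H_0+\Phi_zH$. The form $H_0$ has norm at most $1$. Also $H(1,1)=-g'(z)$ and $|1|_z=|1|_{\bar z}\le C\Lambda(z)$. This proves \eqref{eq:gprime}.

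The function $\log D=\operatorname{Tr}\log(1-\Phi_z^{32d})$ is holomorphic, and
\[
|\Im\log D|\le\frac\pi2\sum_l|\lambda_l|\le C .
\]
For small $c$ the argument of $D^{-c}$ lies in $[-\pi/3,\pi/3]$. Then $u=2\Re D^{-c}$ is harmonic and $u\ge|D|^{-c}$.

It remains to bound $u(i)$. For $y\ge1$ we have $\Lambda(iy)\le1/y$. With the norm $\|\cdot\|_2$, Lemma \ref{lem:flat} and \eqref{eq:expand} give $\|\Phi_{iy}^d\|\le C/y$. So for some $y_0=y_0(d)$, all $|\lambda_l(iy_0)|$ are at most $\frac12$. By \eqref{eq:uniform}, $|D(iy_0)|\ge c$. Harnack's inequality gives $u(i)\le C$.
\end{proof}

\section{Proof of the main results}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm:besov}]
\textbf{Step 1. Polynomials.} Let $F$ be a normalized polynomial, let $0<y\le1$, and put $I=[-\|F\|-1,\|F\|+1]$. For the function $u$ of Theorem \ref{thm:det},
\[
\int_\R\frac{u(x+iy)}{1+x^2}\,dx\le\pi u(i+iy)\le C .
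\]
Together with Theorem \ref{thm:large}, this shows that for $t\ge1$ the set
\[
B=\{x\in I:\Lambda(x+iy)>t\ \text{ or }\ |D(x+iy)|<1/t\}
\]
has measure at most $Ct^{-c}$. On $I\setminus B$ we have $|g'(x+iy)|\le Ct^3$ by \eqref{eq:gprime}. On $B$ we use \eqref{eq:ui}:
\[
\int_B|g'(x+iy)|\,dx\le\int_\R\frac{\mu_F(B-s)}{s^2+y^2}\,ds\le Ct^{-c}y^{-1}.
\]
The integral over $\R\setminus I$ is at most $2$. Choosing $t=y^{-1/4}$, we find $\alpha=\alpha(d)\in(0,1)$ such that
\begin{equation}\label{eq:hardy}
\int_\R|g'(x+iy)|\,dx\le Cy^{\alpha-1}.
\end{equation}

By \eqref{eq:ui}, $\mu_F$ has a density $\rho$, and $\rho_y=-\pi^{-1}\Im g(\cdot+iy)$ tends to $\rho$ in $L_1$. Integrating \eqref{eq:hardy} vertically and horizontally gives
\[
\|\rho_y-\rho\|_1\le Cy^\alpha,\qquad\|\rho_y(\cdot+h)-\rho_y\|_1\le C|h|y^{\alpha-1}.
\]
The choice $y=|h|$ proves \eqref{eq:besov} for $|h|\le1$, and the case $|h|>1$ is trivial. An affine change of variable extends the result to all nonconstant self-adjoint polynomials in $\cP_d$.

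\textbf{Step 2. Limits.} Suppose that self-adjoint $F_k\in\cP_d$ converge in law to $\mu\in\sL_d$, and that their laws satisfy \eqref{eq:besov}. Choose $a>0$ with $\mu_{F_k}([-a,a])\ge\frac34$ for all $k$. For $h=3a$ the left side of \eqref{eq:besov} is at least $\frac12$, so the variances are bounded. By \eqref{eq:haag}, the supports lie in a fixed compact set. Hence
\begin{equation}\label{eq:limits}
\sigma_{\mu_{F_k}}\to\sigma_\mu>0,\qquad W_1(\mu_{F_k},\mu)\to0 .
\end{equation}
Every $\mu\in\sL_d$ is such a limit, with polynomials $F_k$. Lower semicontinuity of the total variation norm gives $\|\mu*\delta_h-\mu\|_{\TV}\le C(|h|/\sigma_\mu)^\alpha$. In particular the mollifications of $\mu$ converge to $\mu$ in total variation. So $\mu$ has a density, and \eqref{eq:besov} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
We interpolate by smoothing, as in \cite{BKZ}. Let $\phi$ be a smooth probability density supported in $[-1,1]$, and let $\phi_t=t^{-1}\phi(\cdot/t)$. Theorem \ref{thm:besov} gives $\|\mu-\mu*\phi_t\|_{\TV}\le C(t/\sigma)^\alpha$, and likewise for $\nu$. By Kantorovich duality,
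\[
\|(\mu-\nu)*\phi_t\|_{\TV}\le Ct^{-1}W_1(\mu,\nu).
\]
Adding these bounds and optimizing in $t$ gives \eqref{eq:tv}.

For Lipschitz $\varphi$ one has $\|\varphi(F)-\varphi(F')\|_2\le\|\varphi\|_{\mathrm{Lip}}\|F-F'\|_2$. This follows from the joint spectral theorem for left multiplication by $F$ and right multiplication by $F'$. Hence $W_1(\mu_F,\mu_{F'})\le\|F-F'\|_2$, which gives (i). Part (ii) follows from \eqref{eq:tv} and \eqref{eq:limits}.
\end{proof}

\section{Analyticity and superconvergence}\label{s7}

We return to a normalized polynomial $F$, and give $\cX$ the norm induced by $\|\cdot\|_2$. For $z\in\C^+$ define $G_z\in\cX$ by
\[
G_z(P,Q)=\langle PR_z,Q\rangle=\langle P,QR_{\bar z}\rangle .
\]
Then $G_z(1,1)=g(z)$ and $\|G_z\|\le C\Lambda(z)$. Put $a_{ju}=(F^{ju})^*$. Since $F=F^*$, we also have $\partial_jF=\sum_ue_u^*\otimes a_{ju}$. The two expressions for $\partial_jF$ give
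\begin{equation}\label{eq:KG}
K_j(z)P=\sum_uG_z(P,e_u)a_{ju},\qquad K_j(\bar z)Q=\sum_u\overline{G_z(a_{ju},Q)}\,e_u .
\end{equation}
The first sum also equals $\sum_uG_z(P,a_{ju})e_u$. By \eqref{eq:grad}, both columns therefore depend on $G_z$ with Lipschitz constant $C$.

We need two lemmas. The first is a form of the Dyson equation.

\begin{lemma}\label{lem:dyson}
There is a polynomial map $\cE:\cX\times\C\to\cX$ of degree two, with coefficients of norm at most $C$, such that $\cE(G_z,z)=0$. Its derivative $\cA(z)$ in the first variable at $(G_z,z)$ is given by
\[
(\cA(z)X)(P,Q)=\big((1-\Phi_z)X\big)(\Theta_zP,Q).
\]
Here $\Theta_z$ is an invertible operator on $\cP_{d-1}$. It is a $C$-Lipschitz function of $(G_z,z)$, and $\|\Theta_z^{\pm1}\|\le C(1+|z|+\Lambda(z))$.
\end{lemma}

\begin{proof}
For $P\in\cP_{d-1}$ put $\hat P=P+\tau(P)(F-1)$ and $P_z=P+\tau(P)(z-1)$. Then $\tau(\hat P)=0$ and $\hat PR_z=P_zR_z-\tau(P)$. By \eqref{eq:chain},
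\[
\langle\hat P,QR_{\bar z}\rangle=\sum_j\langle L_j\hat P,L_j(QR_{\bar z})\rangle=\sum_jG_z(L_j\hat P,T_j(\bar z)Q).
\]
Hence $\cE(G_z,z)=0$, where
\begin{align*}
\cE(G,z)(P,Q)={}&G(P_z,Q)-\tau(P)\overline{\tau(Q)}-\sum_jG(L_j\hat P,L_jQ)\\
&-\sum_{j,u}G(L_j\hat P,e_u)\,G(a_{ju},Q).
\end{align*}
The bounds on the coefficients follow from \eqref{eq:grad}.

Put $\Theta_zP=P_z-\sum_jK_j(z)L_j\hat P$. By \eqref{eq:KG},
\[
(\cA(z)X)(P,Q)=X(\Theta_zP,Q)-\sum_jX(L_j\hat P,T_j(\bar z)Q).
\]
Using $\ell_j=S_j-L_j$ and \eqref{eq:chain}, we compute
\[
\sum_j\ell_j\big((L_j\hat P)R_z\big)=\Big(\hat P-\sum_jK_j(z)L_j\hat P\Big)R_z=(\Theta_zP)R_z-\tau(P).
\]
Applying $L_j$ and $\tau$ to this identity gives
\[
T_j(z)\Theta_zP=L_j\hat P,\qquad\tau\big((\Theta_zP)R_z\big)=\tau(P).
\]
The first relation yields the formula for $\cA(z)$. Together the two relations bound $\|\hat P\|_2+|\tau(P)|$, and hence $\|P\|_2$, by $C(1+\Lambda(z))\|\Theta_zP\|_2$. As $\cP_{d-1}$ is finite-dimensional, $\Theta_z$ is invertible.
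\end{proof}

\begin{lemma}\label{lem:compact}
For $t,\eps>0$, the set $\{G_z:\Lambda(z)\le t\}$ can be covered by at most $C(d,t,\eps)$ balls of radius $\eps$.
\end{lemma}

\begin{proof}
Call a set \emph{small} if its covering number at each radius is bounded in terms of $d$, $t$ and the radius. The image of a ball of radius $Ct$ under a linear map of Hilbert--Schmidt norm at most $C$ is small. Let $z$ range over $\{\Lambda\le t\}$, and put $\gamma_z=\Pi_{\le2d}R_z$, so that $\|\gamma_z\|_2\le Ct$.

We claim that for $k\le2d$ and any fixed finite family $\xi=(\xi_l)$ in $\cP_{d-1}$ with $\|\xi\|_2\le1$, the families $(\Pi_k(\xi_lR_z))_l$ form a small set. For $k=0$, the map $\gamma\mapsto(\tau(\xi_l\gamma))_l$ has Hilbert--Schmidt norm at most $1$.

For the inductive step, \eqref{eq:chain} gives
\[
\Pi_{k+1}(\xi_lR_z)=\sum_j\ell_j\Pi_k\big((T_j(z)\xi_l)R_z\big).
\]
The families $(T_j(z)\xi_l)_{j,l}$ form a small set, because $\gamma\mapsto(\tau(F^{ju}\xi_l\gamma))_{j,u,l}$ has Hilbert--Schmidt norm at most $C$. The map $\xi'\mapsto\Pi_k(\xi'R_z)$ on $\cP_{d-1}$ has norm at most $Ct$. So we may replace $(T_j(z)\xi_l)_{j,l}$ by the nearest point of a fine net, and apply the inductive hypothesis to each point of the net after rescaling. This proves the claim.

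With $\xi=1$, the claim shows that $\{\gamma_z\}$ is small. Finally, $G_z$ is the image of $\gamma_z$ under a linear map of norm at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
The means and variances of the $F_k$ converge, so we may assume that the $F_k$ are normalized.

\textbf{Step 1. Reduction to polynomials.} Let $\Delta$ be a disc with rational real centre and rational radius, and let $M$ be an integer. Say that a Cauchy transform has property $(\Delta,M)$ if it extends holomorphically from $\Delta\cap\C^+$ to $\Delta$ with modulus at most $M$. By Montel's theorem, each of these countably many properties is closed under pointwise convergence on $\C^+$.

We can therefore choose normalized polynomials $F_k'$ with $\|F_k-F_k'\|\le1/k$, such that each of the first $k$ properties that fails for $F_k$ also fails for $F_k'$. Below, the index $k$ marks objects attached to $F_k'$. Fix a nonprincipal ultrafilter on the integers. ``For most $k$'' means for all $k$ in some member of this ultrafilter.

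\textbf{Step 2. The limit equation.} Let $\cX_\infty$ be the Banach space ultraproduct of the $\cX_k$. The objects of Lemma \ref{lem:dyson} pass to $\cX_\infty$, and we denote their ultraproducts by the same letters. Thus $\cE$ is a continuous quadratic map, $z\mapsto G_z$ is holomorphic on $\C^+$, and $\cE(G_z,z)=0$. Evaluation at $(1,1)$ is a bounded functional on $\cX_\infty$, and it takes $G_z$ to the Cauchy transform of $\mu$.

Fix $z\in\C^+$. Then $\Lambda_k(z)\le1/\Im z$, and $|D_k(z)|$ is bounded below by Theorem \ref{thm:det} and Harnack's inequality. By Lemmas \ref{lem:fred}, \ref{lem:flat} and \ref{lem:dyson}, the operator $\Phi_z^{32d}$ is compact on $\cX_\infty$ and $\cA(z)$ is invertible.

Call $\lambda\in\R$ \emph{regular} if there are $r,t>0$ such that, for most $k$, we have $\Lambda_k(z)\le t$ whenever $|\Re z-\lambda|<r$. Let $\Sigma$ be the set of nonregular points. For every $t\ge1$, each neighbourhood of a point of $\Sigma$ meets the set $J_t$ of Theorem \ref{thm:large} for most $k$. The intervals of $J_t$ become arbitrarily short as $t\to\infty$, and there are at most $C$ of them. Hence $\#\Sigma\le C$.

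\textbf{Step 3. Local structure.} Let $\lambda$ be regular. Bounds on covering numbers pass to ultraproducts. So by Lemma \ref{lem:compact} there are $z_l\to\lambda$ in $\C^+$ such that $G_{z_l}$ converges to some $G_*\in\cX_\infty$.

The operators $\Phi_{z_l}$ converge in norm, and their limit has a compact power. The operators $\Theta_{z_l}$ converge and have uniformly bounded inverses. Hence $\partial_G\cE(G_*,\lambda)$ is Fredholm of index zero. Let $m$ be the dimension of its kernel.

By the Lyapunov--Schmidt reduction, the zeros of $\cE$ near $(G_*,\lambda)$ are parametrized holomorphically by the zeros of a holomorphic map $f(\zeta,z)\in\C^m$, defined near $(0,\lambda)\in\C^m\times\C$. At a zero, $\partial_G\cE$ is invertible exactly when $\partial_\zeta f$ is. Let $(\zeta_l,z_l)$ correspond to $(G_{z_l},z_l)$.

The germ $\{f=0\}$ has finitely many irreducible components, each of pure dimension (see \cite{Chi}). One of them contains infinitely many of the points $(\zeta_l,z_l)$. Near these points $\{f=0\}$ is a graph over the $z$-axis, by Step 2. That component is therefore a curve on which $z$ is nonconstant and $\det\partial_\zeta f$ is not identically zero.

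Its Puiseux parametrization gives an integer $q\ge1$ and a holomorphic function $\tilde G(s)$, $|s|<s_0$, such that
\[
\cE(\tilde G(s),\lambda+s^q)=0 .
\]
After decreasing $s_0$, the operator $\partial_G\cE$ is invertible at all these points with $s\ne0$.

For some large $l$ and some branch $s(z)$ of $(z-\lambda)^{1/q}$ on $\C^+$, we have $G_{z_l}=\tilde G(s(z_l))$. By the implicit function theorem, $G_z=\tilde G(s(z))$ near $z_l$. By analytic continuation, this holds on $\C^+\cap\{|z-\lambda|<s_0^q\}$. This gives the expansion in (i), and Stieltjes inversion shows that $\rho$ is continuous near $\lambda$.

\textbf{Step 4. Uniform continuation.} Let $x\ne\lambda$ be real and close to $\lambda$. By Step 3 there is $b$ such that $\|G_{x+iy}\|$ and $\|\cA(x+iy)^{-1}\|$ are at most $b$ for all small $y>0$. The spaces $\cX_k$ are finite-dimensional. So for each such $y$, the same bounds with $2b$ hold in $\cX_k$ for most $k$.

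Apply the contraction mapping principle to the quadratic equation $\cE_k=0$. It extends $G_{k,z}$ holomorphically to a disc $|z-x-iy|<r$, where $r$ and the bound on the extension depend only on $b$ and $d$. Choose $y<r/2$. Then some property $(\Delta,M)$ with $x\in\Delta$ holds for $F_k'$ for most $k$. By Step 1, it also holds for $F_k$ for most $k$.

Let $\Gamma$ be the set of regular points that lie in no such disc. We have shown that $\Gamma$ has no accumulation point outside $\Sigma$. By a diagonal argument, there is a subsequence along which every property that holds for most $k$ holds eventually.

Along this subsequence, Vitali's theorem shows that the extended Cauchy transforms converge locally uniformly on each of the discs. Hence their derivatives converge as well. Taking imaginary parts on the real axis gives the analyticity of $\rho$ outside $\Sigma\cup\Gamma$, and proves (ii).
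\end{proof}

\end{document}
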